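\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Lp}{\mathcal{L}^p(S)}
\newcommand{\ch}{\overline{\mathfrak{a}^+}}

\begin{document}

\title[The exact range of the Hua--Hardy characterization]{The exact range of the Hua--Hardy characterization of Poisson integrals on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible bounded symmetric domain we find all $s\in\mathbb{C}$ and $1\le p\le\infty$ for which the Poisson transform $\Ps$ maps $L^p$ of the Shilov boundary onto the Hua--Hardy space. For $1<p<\infty$ the known half-plane $\Re(s)>\frac a2(r-1)$ is completed by all non-real points of its boundary line. To the left of this line, whenever $\Ps$ is injective, no growth condition on integral means describes the range, and we describe it by a Hardy--Sobolev condition.
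\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Kashiwara {\it et al.} \cite{K}, every joint eigenfunction of the invariant differential operators on a symmetric space $G/K$ of non-compact type is a Poisson integral of a hyperfunction on the maximal boundary. One would like to read off from the size of the eigenfunction whether this hyperfunction lies in $L^p$. Ben Sa\"{\i}d, Oshima and Shimeno \cite{BOS} did so by means of Hardy-type norms built on the spherical function. For the unitary principal series the problem involves singular integrals. In rank one it was treated by Ionescu \cite{I} and by Boussejra and Sami \cite{BS}. In higher rank Kaizuka \cite{Ka} proved the description of the $L^2$-range conjectured by Strichartz.

Now let $\Omega=G/K$ be an irreducible bounded symmetric domain of dimension $n$, rank $r$ and multiplicities $a,b$. Its Shilov boundary $S$ carries Poisson transforms $\Ps$, $s\in\mathbb{C}$. The image $\mathcal{E}_s(\Omega)$ of the hyperfunctions on $S$ is cut out by the Hua equations. In the harmonic case this is due to Johnson and Kor\'anyi \cite{JK} and to Berline and Vergne \cite{BV}, and for generic $s$ to Shimeno \cite{Sh} and to Koufany and Zhang \cite{KZ}.

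Put $s_0=\frac a2(r-1)$, and let $M_p(F;z)$ be the $L^p(K)$-norm of $k\mapsto F(kz)$. The Hua--Hardy space $\mathcal{E}^p_s(\Omega)$ consists of those $F\in\mathcal{E}_s(\Omega)$ for which
$$\|F\|_{s,p}=\sup_{t>0}\,(\cosh t)^{n-r\Re(s)}M_p\bigl(F;(\tanh t)e\bigr)<\infty ,$$
where $e\in S$ is a base point. For $\Re(s)>s_0$ and $1<p<\infty$, the equality $\Ps(L^p(S))=\mathcal{E}_s^p(\Omega)$ was proved by Boussejra \cite{B06} for tube domains and by Boussejra and Koufany \cite{BK} for non-tube domains. (The norm of \cite{BK}, with $e^t$ in place of $\cosh t$, is equivalent to ours.) Later work dealt with other boundaries \cite{B11} and, in the same half-plane, with line bundles and measures on the matrix ball \cite{BO}. This half-plane is the region of absolute convergence of the integral defining the $c$-function. We know of no earlier result in rank $r\ge2$ on the $L^p$-range of $\Ps$ at the non-real points of the {\it critical line} $\Re(s)=s_0$, or to the left of it.

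This paper decides the question for all parameters. Write $\Lp=L^p(S)$ for $1<p\le\infty$, and let $\mathcal{L}^1(S)$ be the space of complex measures. We prove (Theorem \ref{main}) that {\it for $s\in\mathbb{C}$ and $1\le p\le\infty$, one has $\Ps(\Lp)=\mathcal{E}^p_s(\Omega)$ if and only if}
\begin{itemize}
\item[(a)] $\Re(s)>s_0$, {\it or}
\item[(b)] $\Re(s)=s_0$, $s\ne s_0$ {\it and} $1<p<\infty$.
\end{itemize}
{\it If the Hardy norm may be formed with an arbitrary $K$-invariant weight on $\Omega$, then $\Ps$ can be made bijective in exactly one further case, namely}
\begin{itemize}
\item[(c)] $s=s_0$.
\end{itemize}
The new parts are case (b) and the necessity statements. We claim no novelty for (a), nor for (c), which is the logarithmic phenomenon familiar from \cite{Sj} and \cite{BOS}. Their proofs are included because they come at no cost.

To the left of the critical line the failure is of a strong kind. Outside a discrete set $Z$ of real numbers, at which $\Ps$ has a kernel, {\it there is a Poisson integral which is not in $\Ps(\Lp)$, although its $L^p$-mean over every $K$-orbit is at most that of the Poisson integral of one fixed $K$-finite function} (Theorem \ref{failure}). In particular, for $r\ge2$ and $s\in i\mathbb{R}\setminus\{0\}$ there is no Strichartz-type description of $\Ps(L^2(S))$. Derivatives repair this: {\it for every $s\notin Z$ and every $p$, the range is characterized by a Hardy condition on an explicit derivative of $F$} (Theorem \ref{sobolev}). For $s\in Z$ we show that the Hua--Hardy characterization fails, but we give no substitute for it.

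For (b) we write $\Ps f$ as an average of rank one Poisson integrals taken on faces of $\Omega$ (Proposition \ref{face}). This is a geometric form of the rank one reduction of Gindikin and Karpelevich. The average converges beyond the critical line, so the estimate of \cite{BS} can be applied on each face, and we obtain a Fatou-type theorem with two terms (Theorem \ref{fatou}). The negative results use the powers of the Jordan determinant as test functions, together with Harish-Chandra's method for asymptotics along the walls.

\section{Preliminaries}\label{prelim}

The facts recalled in this section can be found in \cite{L1,L2} and \cite{FK1,FK2}. We realize $\Omega$ as the open unit ball of a Hermitian Jordan triple $V$, with quadratic map $Q$. The group $G$ is the identity component of $\mathrm{Aut}(\Omega)$, and $K$ is the stabilizer of $0$. It contains the scalars of modulus one. The $K$-invariant inner product is normalized so that minimal tripotents have length $1$. We have $n/r=s_0+b+1$, and we put $a=2$ if $r=1$.

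Fix a frame $e_1,\dots,e_r$. Put $e^{(q)}=e_1+\dots+e_q$ and $e=e^{(r)}$. The orbit $S_q=Ke^{(q)}$ is the set of tripotents of rank $q$, so that $S_r=S$ and $S_0=\{0\}$. Compact groups and their orbits carry their invariant probability measures. For $v\in V$ let $X_v\in\mathfrak{g}$ be the vector field $z\mapsto v-Q(z)\bar v$. The $X_{e_j}$ span a Cartan subspace $\mathfrak{a}$, and $\exp(\sum t_jX_{e_j})0=\sum(\tanh t_j)e_j$. We write
$$a_t=\exp(tX_e),\qquad x=\tanh t .$$
A point $z=\sum x_je_j$ with $0\le x_j<1$ is called {\it diagonal}, and we then put $x_{\min}=\min x_j$. Every $K$-orbit in $\Omega$ contains a diagonal point.

Let $h(z,w)$ be the Jordan triple determinant. It is a polynomial in $z$ and $\bar w$ with no zero on $\Omega\times\overline\Omega$. One has $h(z,z)=\prod(1-x_j^2)$ for diagonal $z$, and $h(z,\eta)=1-\langle z,\eta\rangle$ if $\eta$ has rank at most one. The quasi-inverse $z^w$ is rational with denominator $h(z,w)$, and
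\begin{gather}
h(z+y,u)=h(z,u)\,h(y,u^z),\label{add}\\
a_tw=xe+(1-x^2)\,(w^{-xe})_2+(1-x^2)^{1/2}(w^{-xe})_1 .\label{mobius}
\end{gather}
Here the subscripts refer to the Peirce decomposition $V=V_2(e)\oplus V_1(e)$. For $z\in\Omega$ and $w\in\overline\Omega$ put $P(z,w)=h(z,z)/|h(z,w)|^2$. Each $g\in G$ is holomorphic near $\overline\Omega$, and the transformation rule of the Bergman kernel gives
\begin{equation}\label{cocycle}
h(gw,g0)\,h(w,g^{-1}0)=h(g0,g0),\qquad P(gz,gw)=\frac{P(z,w)}{P(g^{-1}0,w)} .
\end{equation}
On $S$ one has $d(gu)=P(g^{-1}0,u)^{n/r}du$.

For $c\in S_{r-1}$ the Peirce space $V_0(c)$ has rank one and dimension $b+1$. Thus $B_c=\Omega\cap V_0(c)$ is a Euclidean unit ball, and $c+\partial B_c\subset S$. The faces $c+B_c$ are pairwise disjoint, and $G$ permutes them biholomorphically. As $K$ is transitive on frames, it is transitive on the pairs $(c,v)$ with $v\in\partial B_c$. In particular
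\begin{equation}\label{fubini}
\int_Sf(u)\,du=\int_{S_{r-1}}\int_{\partial B_c}f(c+v)\,dv\,dc .
\end{equation}

The holomorphic polynomials on $V$ are the sum of inequivalent irreducible $K$-modules $\mathrm{Pol}_\m$, where $\m=(m_1\ge\dots\ge m_r\ge0)$. Let $K_\m$ be the reproducing kernel of $\mathrm{Pol}_\m$ for the Fischer inner product, and put $(\alpha)_\m=\prod_j(\alpha-\frac a2(j-1))_{m_j}$. By \cite{FK1},
\begin{equation}\label{FK}
h(z,w)^{-\alpha}=\sum_\m(\alpha)_\m K_\m(z,w),\qquad
\int_Sh(z,u)^{-\alpha}f(u)\,du=\frac{(\alpha)_\m}{(n/r)_\m}f(z)
\end{equation}
for $f\in\mathrm{Pol}_\m$, and $\dim\mathrm{Pol}_\m=(n/r)_\m K_\m(e,e)$.

If $w\in V_2(e^{(q)})$, then $K_\m(\cdot,w)$ vanishes unless $\m$ has at most $q$ parts. In that case it is the corresponding kernel of the Jordan algebra $V_2(e^{(q)})$, composed with the Peirce projection, and the dimension formula for that algebra gives
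\begin{equation}\label{dim}
\bigl(1+\tfrac a2(q-1)\bigr)_\m K_\m(e^{(q)},e^{(q)})\asymp\prod_{i<j\le q}(1+m_i-m_j)^a .
\end{equation}
By Stirling's formula, on the set of $\m$ where $(\beta)_\m\ne0$,
\begin{equation}\label{stirling}
|(\alpha)_\m/(\beta)_\m|\le C\prod_j(1+m_j)^{\Re(\alpha-\beta)},
\end{equation}
and the two sides are comparable if $(\alpha)_\m$ never vanishes. We also need the Gauss summation formula (\cite{Y1}, \cite[Ch.~XV]{FK2}). If $\gamma>\frac a2(q-1)$ and $\Re(\gamma-2\alpha)>\frac a2(q-1)$, then
\begin{equation}\label{gauss}
\sum_{\m}\frac{(\alpha)_\m^2}{(\gamma)_\m}K_\m(e^{(q)},e^{(q)})=\prod_{j=0}^{q-1}\frac{\Gamma(\gamma-j\frac a2)\,\Gamma(\gamma-2\alpha-j\frac a2)}{\Gamma(\gamma-\alpha-j\frac a2)^2},
\end{equation}
the sum being over partitions with at most $q$ parts.

\begin{lemma}\label{mono}
Put $\chi_\m(z)=K_\m(z,z)/K_\m(e,e)$ and $\m'=(m_1,\dots,m_{r-1},0)$. For diagonal $z$,
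$$x_{\min}^{2|\m|}\le\chi_\m(z)\le\chi_{\m'}(z)\le1 .$$
\end{lemma}

\begin{proof}
By continuity we may assume $x_{\min}>0$. Then $\chi_\m(z)$ is the spherical polynomial of index $\m$ evaluated at $z^2$. This is the mean of $\prod_j(\Delta_j/\Delta_{j-1})^{m_j}$ over the conjugates of $z^2$ in the Euclidean Jordan algebra of $V_2(e)$, the $\Delta_j$ being the principal minors \cite[Ch.~XI]{FK2}. Each quotient $\Delta_j/\Delta_{j-1}$ is a Schur complement, so it lies between the least and the greatest eigenvalue of $z^2$.
\end{proof}

\section{The Poisson transform and the Hua system}

For $s\in\mathbb{C}$ we put
$$\sigma=\tfrac12\bigl(\tfrac nr+s\bigr),\qquad \nu=s-s_0,\qquad \sigma'=\tfrac nr-\sigma=\tfrac12(b+1-\nu).$$
In the bounded realization, the transform studied in \cite{BK} is
$$\Ps f(z)=\int_SP(z,u)^\sigma f(u)\,du ,$$
with $f$ in the space $\mathcal{B}(S)$ of hyperfunctions. We define $\mathcal{E}_s(\Omega)=\Ps(\mathcal{B}(S))$ and $\varphi_s=\Ps1$. The elements of $\mathcal{E}_s(\Omega)$ are joint eigenfunctions whose spectral parameter $\lambda_s$ is given, up to the Weyl group, by
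\begin{equation}\label{lambda}
\lambda_s(X_{e_j})=s-s_0+a(j-1),\qquad 1\le j\le r,
\end{equation}
and $\varphi_s$ is the corresponding spherical function.

By \cite{Sh} and \cite{KZ}, the space $\mathcal{E}_s(\Omega)$ consists exactly of those joint eigenfunctions which solve the Hua system. This system has order two for tube domains and domains of type I, and order three in general; it is written out in \cite[\S3]{BK}. The arithmetic hypotheses of these theorems exclude only certain real $s<s_0$. Hence in cases (a), (b) and (c), and for all non-real $s$, our statements are statements about solutions of the Hua system. For arbitrary $s$ the space $\mathcal{E}_s(\Omega)$ is still the solution space of a differential system \cite[\S2]{OS}. Only the definition of $\mathcal{E}_s(\Omega)$ enters our proofs.

A change of variables and \eqref{cocycle} give the equivariance
\begin{equation}\label{equiv}
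\Ps f(gz)=\Ps f_g(z),\qquad f_g(u)=P(g^{-1}0,u)^{\sigma'}f(gu).
\end{equation}
We define operators on $S$ by
$$\Pi_s^tf(u)=(\cosh t)^{n-rs}\,\Ps f(xu),$$
so that $\|\Ps f\|_{s,p}=\sup_t\|\Pi^t_sf\|_p$. They commute with $K$ and have symmetric kernels. Taking $g=ka_t$ and $z=0$ in \eqref{equiv}, we find
\begin{equation}\label{Pi1}
\Pi^t_sf(ke)=\int_S|h(u,-xe)|^{-2\sigma'}f(ka_tu)\,du .
\end{equation}

For $q=r$ the next lemma is essentially the estimate of Faraut and Kor\'anyi \cite{FK1}. What matters to us is that the half-plane is larger for $q=r-1$.

\begin{lemma}\label{conv}
Let $0\le q\le r$ and $\Re(s)>\frac a2(q-1)$. As $x\to1$, the functions $c\mapsto|h(c,-xe)|^{-2\sigma'}$ converge in $L^1(S_q)$ to $|h(c,-e)|^{-2\sigma'}$. The integral of the limit is
$$\gamma_q(s)=\prod_{j=0}^{q-1}\frac{\Gamma(\frac nr-j\frac a2)\,\Gamma(s-j\frac a2)}{\Gamma(\sigma-j\frac a2)^2}.$$
Moreover $\int_{S_q}|h(c,z)|^{-2\Re(\sigma')}dc\le\gamma_q(\Re(s))$ for all $z\in\Omega$.
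\end{lemma}

\begin{proof}
By Schur orthogonality the functions $K_\m(\cdot,z)$ are orthogonal in $L^2(S_q)$, with squared norms $K_\m(z,z)K_\m(e^{(q)},e^{(q)})/\dim\mathrm{Pol}_\m$. Hence
\begin{equation}\label{series}
\int_{S_q}|h(c,z)|^{-2\alpha}dc=\sum_\m\frac{(\alpha)_\m^2}{(n/r)_\m}K_\m(e^{(q)},e^{(q)})\,\chi_\m(z).
\end{equation}
By \eqref{dim} and \eqref{stirling},
$$\frac{|(\sigma')_\m|^2}{(n/r)_\m}K_\m(e^{(q)},e^{(q)})\le C\prod_{j\le q}(1+m_j)^{-1-\Re(s)+\frac a2(q-1)},$$
and this is summable over partitions with at most $q$ parts. So $h(\cdot,-xe)^{-\sigma'}$ and $h(-xe,\cdot)^{-\sigma'}$ converge in $L^2(S_q)$, and their product converges in $L^1(S_q)$. The limit is the pointwise one: $h(c,-e)$ is real analytic on the connected manifold $S_q$ and non-zero at $e^{(q)}$, hence non-zero almost everywhere. The remaining assertions follow from \eqref{series}, \eqref{gauss} and $\chi_\m\le1$.
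\end{proof}

We write $\mathbf{c}_s$ for the meromorphic function $\gamma_r(s)$. It factors as
\begin{equation}\label{cs}
\mathbf{c}_s=\gamma_{r-1}(s)\,\mathbf{d}(\nu),\qquad \mathbf{d}(\nu)=\frac{b!\,\Gamma(\nu)}{\Gamma(\frac12(b+1+\nu))^2},
\end{equation}
and it is finite and non-zero for $\Re(s)\ge s_0$, $s\ne s_0$.

\section{The $L^p$-range up to the critical line}

\subsection{Reduction to the faces of rank one}
For continuous $f$ on $S$, define a function on the union of the faces $c+B_c$ by
$$\mathcal{R}_sf(c+\xi)=(1-|\xi|^2)^{\nu}\int_{\partial B_c}\frac{f(c+v)}{|1-\langle\xi,v\rangle|^{b+1+\nu}}\,dv .$$
On each face this is $(1-|\xi|^2)^{-\sigma'}$ times the Poisson transform of the ball $B_c$ with parameter $\nu$.

\begin{lemma}\label{factor}
Let $g\in G$ and $c\in S_{r-1}$. Write $g(c+\xi)=\tilde c+g_c(\xi)$, where $g_c:B_c\to B_{\tilde c}$ is biholomorphic, and put $\eta=g_c^{-1}(0)$. Then $|g_c(0)|=|\eta|$, and
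$$h(c+\xi,g^{-1}0)=h(c,g^{-1}0)\,(1-\langle\xi,\eta\rangle),\qquad\xi\in V_0(c).$$
\end{lemma}

\begin{proof}
The first assertion holds for any biholomorphic map between unit balls. For $v,\xi\in V_0(c)$ the Peirce rules give $X_v(c+\xi)=X_v(\xi)\in V_0(c)$. Hence, for a suitable $v\in\mathbb{R}\eta$, the element $g'=\exp X_v$ preserves $B_c$ and satisfies $g'\eta=0$ and $g'(c+\xi)=c+g'\xi$.

The element $g_1=gg'^{-1}$ sends $c$ to $\tilde c$, so $g_1(c+\xi)=\tilde c+U\xi$ with $U$ unitary. By \eqref{cocycle}, the product of the polynomials $h(\tilde c+U\xi,g_10)$ and $h(c+\xi,g_1^{-1}0)$ in $\xi$ is a non-zero constant. Both are therefore constant. By \eqref{cocycle} again,
$$P(g^{-1}0,c+\xi)=P(g_1^{-1}0,c+g'\xi)\,P(\eta,c+\xi)=\mathrm{const}\cdot|1-\langle\xi,\eta\rangle|^{-2}.$$
So the two sides of the asserted identity have the same modulus on $B_c$. They are holomorphic in $\xi$ and agree at $0$, hence they coincide.
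\end{proof}

\begin{proposition}\label{face}
For $s\in\mathbb{C}$, $g\in G$ and continuous $f$,
$$\Ps f(g0)=\int_{S_{r-1}}P(g^{-1}0,c)^{\sigma'}\,\mathcal{R}_sf(gc)\,dc .$$
In particular,
\begin{equation}\label{Pi2}
\Pi^t_sf(ke)=\int_{S_{r-1}}|h(c,-xe)|^{-2\sigma'}\,\mathcal{R}_sf(ka_tc)\,dc .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{equiv}, \eqref{fubini} and Lemma \ref{factor},
$$\Ps f(g0)=\int_{S_{r-1}}P(g^{-1}0,c)^{\sigma'}\int_{\partial B_c}|1-\langle v,\eta\rangle|^{-2\sigma'}f(\tilde c+g_cv)\,dv\,dc .$$
Apply \eqref{equiv} to the ball of dimension $b+1$, with the map $g_c$ and the parameter $\nu$. The exponent occurring there is again $\frac12(b+1-\nu)=\sigma'$. So the inner integral is $(1-|\eta|^2)^{-\sigma'}$ times the Poisson transform of $f(\tilde c+\cdot)$ at $g_c(0)$. Since $|\eta|=|g_c(0)|$, it equals $\mathcal{R}_sf(gc)$.
\end{proof}

The rank one result we need is the following. {\it If $\nu\in i\mathbb{R}\setminus\{0\}$ and $1<p<\infty$, then the operators with kernels $|1-y\langle v,v'\rangle|^{-(b+1+\nu)}$, $0\le y<1$, are uniformly bounded on $L^p$ of the unit sphere of $\mathbb{C}^{b+1}$.} For $p\ge2$ this is the Hardy-type estimate of Boussejra and Sami \cite{BS}, the case $b=0$ being that of the real hyperbolic plane. For $p<2$ it follows by duality, because the kernels are symmetric.

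\begin{proposition}\label{upper}
In case {\rm(b)} there is a constant $C$ such that
$$M_p(\Ps f;z)\le C\,h(z,z)^{(b+1)/2}\|f\|_p,\qquad z\in\Omega,\ f\in L^p(S).$$
In particular the operators $\Pi_s^t$ are uniformly bounded on $L^p(S)$.
\end{proposition}

\begin{proof}
We may assume that $f$ is continuous. Let $c_0+\xi$ be a point of a face and $y=|\xi|$. By transitivity of $K$ on the pairs $(c,v)$, the rank one estimate and \eqref{fubini},
$$\int_K|\mathcal{R}_sf(k(c_0+\xi))|^pdk=\int_{S_{r-1}}\int_{\partial B_c}|\mathcal{R}_sf(c+yv)|^pdv\,dc\le C^p\|f\|_p^p .$$
Write $z=g0$ and apply Proposition \ref{face} to $kg$. Minkowski's inequality gives
$$M_p(\Ps f;z)\le C\|f\|_p\int_{S_{r-1}}P(g^{-1}0,c)^{(b+1)/2}dc .$$
Since $h(g^{-1}0,g^{-1}0)=h(z,z)$, Lemma \ref{conv} bounds the integral by $\gamma_{r-1}(s_0)h(z,z)^{(b+1)/2}$. Finally $n-rs_0=r(b+1)$, which gives the last assertion.
\end{proof}

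\subsection{Fatou-type theorems}
We first follow a tripotent of rank $r-1$ under the flow $a_t$.

\begin{lemma}\label{flow}
For $c\in S_{r-1}$ and $t>0$ write $a_tc=c_t+y_tv_t$, with $c_t\in S_{r-1}$, $v_t\in\partial B_{c_t}$ and $0\le y_t<1$. Then $y_t\le x$. If $h(c,-e)\ne0$, then as $t\to\infty$
$$(c_t,v_t)\to(c_\infty,v_\infty),\qquad c_\infty+v_\infty=e,\qquad \frac{1-y_t^2}{1-x^2}\to\vartheta(c)\in[1,\infty).$$
\end{lemma}

\begin{proof}
For $\zeta$ in the unit disc, Lemma \ref{factor} provides $\eta(\zeta)\in B_c$ with
$$h(-\zeta e,c+\xi)=h(-\zeta e,c)\,(1-\langle\eta(\zeta),\xi\rangle),$$
and $y_t=|\eta(x)|$. The map $\eta$ is holomorphic and $\eta(0)=0$, so $y_t\le x$ by the Schwarz lemma.

Suppose $h(c,-e)\neq0$. Then $\eta$ is holomorphic at $\zeta=1$. By \eqref{mobius}, the point $w=a_tc$ tends to $e$. As $|w|^2=r-1+y_t^2$, we get $|\eta(1)|=1$, and the existence of $\vartheta(c)$ follows. Finally,
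$$y_tv_t=\frac{w-Q(w)\bar w}{r-|w|^2}$$
is bounded, and it is a rational function of $e^t$ by \eqref{mobius}. It therefore has a limit.
\end{proof}

\begin{theorem}\label{fatou}
Let $1\le p<\infty$ and $f\in L^p(S)$. The following limits, as $t\to\infty$, hold in $L^p(S)$. They are uniform if $f$ is Lipschitz.
\begin{itemize}
\item[$(i)$] In case {\rm(a)}, $\Pi_s^tf\to\mathbf{c}_sf$.
\item[$(ii)$] In case {\rm(b)}, there is a bounded operator $\mathcal{A}_s$ on $L^p(S)$ such that
$$\Pi^t_sf-\mathbf{c}_sf-(\cosh t)^{-2\nu}\mathcal{A}_sf\to0 .$$
Consequently one has the inversion formula
\begin{equation}\label{inversion}
f=\mathbf{c}_s^{-1}\lim_{t\to\infty}\frac1t\int_0^t\Pi_s^\tau f\,d\tau .
\end{equation}
\item[$(iii)$] In case {\rm(c)}, $t^{-1}\Pi_{s_0}^tf\to\mathbf{c}^*f$, where $\mathbf{c}^*=2\,b!\,\Gamma(\frac{b+1}2)^{-2}\gamma_{r-1}(s_0)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
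Let first $f$ be Lipschitz. By \eqref{mobius}, $a_tu\to e$ for almost every $u\in S$. So $(i)$ follows from \eqref{Pi1} and Lemma \ref{conv} with $q=r$.

Now let $\Re(\nu)=0$. We split
\begin{equation}\label{split}
\mathcal{R}_sf(c+yv)=f(c+v)J_\nu(y)+(1-y^2)^\nu I(c,v,y),
\end{equation}
where
\begin{align*}
J_\nu(y)&=(1-y^2)^\nu\,{}_2F_1\bigl(\tfrac{b+1+\nu}2,\tfrac{b+1+\nu}2;b+1;y^2\bigr),\\
I(c,v,y)&=\int_{\partial B_c}\frac{f(c+v')-f(c+v)}{|1-y\langle v,v'\rangle|^{b+1+\nu}}\,dv' .
\end{align*}
We have $|v-v'|^2\le2|1-\langle v,v'\rangle|\le4|1-y\langle v,v'\rangle|$. The last integrand is thus dominated by the integrable function $C|1-\langle v,v'\rangle|^{-b-1/2}$. Writing $(c,v)=k(e^{(r-1)},e_r)$, we see that $I$ extends continuously to the compact set of all $(c,v,y)$ with $0\le y\le1$. The classical connection formulas give, as $y\to1$,
\begin{align*}
J_\nu(y)&=\mathbf{d}(\nu)+\mathbf{d}(-\nu)(1-y^2)^\nu+o(1)\qquad(\nu\ne0),\\
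J_0(y)&=-b!\,\Gamma(\tfrac{b+1}2)^{-2}\log(1-y^2)+O(1).
\end{align*}

Suppose $\nu\ne0$. Then $\mathcal{R}_sf$ is bounded. By \eqref{split} and Lemma \ref{flow}, for almost every $c$,
$$\mathcal{R}_sf(ka_tc)-\mathbf{d}(\nu)f(ke)-(1-x^2)^\nu\vartheta(c)^\nu\bigl[\mathbf{d}(-\nu)f(ke)+I(kc_\infty,kv_\infty,1)\bigr]\to0$$
uniformly in $k$. Insert this in \eqref{Pi2}, and use Lemma \ref{conv} with $q=r-1$, dominated convergence and \eqref{cs}. We obtain the expansion in $(ii)$, with
$$\mathcal{A}_sf(ke)=\int_{S_{r-1}}|h(c,-e)|^{-2\sigma'}\vartheta(c)^\nu\bigl[\mathbf{d}(-\nu)f(ke)+I(kc_\infty,kv_\infty,1)\bigr]dc .$$
The mean of $(\cosh\tau)^{-2\nu}$ over $[0,t]$ tends to $0$, which gives \eqref{inversion}.

Suppose $\nu=0$. Then $\mathcal{R}_sf(ka_tc)/(1+t)$ is bounded, because $y_t\le x$. For almost every $c$ it tends to $2\,b!\,\Gamma(\frac{b+1}2)^{-2}f(ke)$, uniformly in $k$. Now $(iii)$ follows in the same way.

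It remains to pass to $L^p(S)$. By Schur's test, the norm of $\Pi_s^t$ on any $L^p(S)$, $1\le p\le\infty$, and on measures is at most the constant $\Pi^t_{\Re(s)}1$. By what we have proved, this is $O(1)$ in case (a) and $O(1+t)$ in case (c). In case (b) we use Proposition \ref{upper} instead; together with the expansion, it also gives $\|\mathcal{A}_sf\|_p\le C\|f\|_p$. We conclude by density of the Lipschitz functions.
\end{proof}

\subsection{The range of the Poisson transform}

\begin{theorem}\label{positive}
In cases {\rm(a)} and {\rm(b)}, $\Ps$ is injective on $\mathcal{B}(S)$ and maps $\Lp$ onto $\mathcal{E}^p_s(\Omega)$, and
$$|\mathbf{c}_s|\,\|f\|_p\le\|\Ps f\|_{s,p}\le C\|f\|_p .$$
In case {\rm(c)} the same holds for $1\le p\le\infty$, with $\mathbf{c}^*$ in place of $\mathbf{c}_s$, once the factor $(1+t)^{-1}$ is inserted in the definition of the Hua--Hardy norm.
\end{theorem}

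\begin{proof}
The upper bounds were obtained at the end of the preceding proof. Conversely, let $f\in\mathcal{B}(S)$ be such that $F=\Ps f$ has finite norm. Let $\phi$ be a $K$-finite function on $S$ and $1/p+1/p'=1$. In cases (a) and (b), the symmetry of the kernel gives
$$|\langle f,\Pi^t_s\phi\rangle|=\Bigl|\int_S(\Pi_s^tf)\,\phi\,du\Bigr|\le\|F\|_{s,p}\|\phi\|_{p'} .$$
All the $\Pi_s^t\phi$ lie in one finite sum of $K$-isotypic components, which has finite dimension. By Theorem \ref{fatou} their means over $[0,t]$ converge in that space to $\mathbf{c}_s\phi$. Therefore
$$|\mathbf{c}_s|\,|\langle f,\phi\rangle|\le\|F\|_{s,p}\|\phi\|_{p'} .$$
The $K$-finite functions separate hyperfunctions, and they are dense in $C(S)$ and in $L^{p'}(S)$ for $p'<\infty$. Hence $f\in\Lp$ and the lower bound holds. Taking $F=0$ gives the injectivity. In case (c) one argues in the same way with $(1+t)^{-1}\Pi_{s_0}^t\phi\to\mathbf{c}^*\phi$.
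\end{proof}

\section{The $L^p$-range for the remaining parameters}

Let $Z$ be the set of $s$ such that $(\sigma)_\m=0$ for some $\m$, that is,
$$Z=\{aj-2l-\tfrac nr\ :\ 0\le j\le r-1,\ l=0,1,2,\dots\}.$$
This is a discrete subset of $(-\infty,s_0-b-1]$.

\subsection{A Hardy--Sobolev characterization}
Let $K_\m(y,\partial)$ be the holomorphic differential operator with constant coefficients which multiplies $z\mapsto e^{\langle z,w\rangle}$ by $K_\m(y,w)$. For holomorphic $F$, the polynomial $y\mapsto K_\m(y,\partial)F(z)$ is the component in $\mathrm{Pol}_\m$ of the Taylor series of $y\mapsto F(z+y)$. For $s\notin Z$ and an integer $\ell\ge0$ put
$$DF(z)=\sum_{m_1\le\ell}\frac{(-\ell)_\m}{(\sigma)_\m}\,K_\m(y,\partial)F(z)\Big|_{y=-z}.$$
Such $K$-invariant operators were studied by Yan \cite{Y2}. Define $\widetilde D$ by the same formula, with the same coefficients $(-\ell)_\m/(\sigma)_\m$, but with each $K_\m(y,\partial)$ replaced by its complex conjugate. Finally, let
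$$\mathcal{D}_{s,\ell}F=h(z,z)^{\sigma+\ell}\,D\widetilde D\bigl(h(z,z)^{-\sigma}F\bigr).$$
This is a differential operator of order $2r\ell$.

\begin{theorem}\label{sobolev}
Let $s\notin Z$ and $1\le p\le\infty$, and choose $\ell$ with $\Re(s)+2\ell>s_0$. Then $\Ps$ is injective on $\mathcal{B}(S)$. A function $F\in\mathcal{E}_s(\Omega)$ is the Poisson transform of some $f\in\Lp$ if and only if $\|\mathcal{D}_{s,\ell}F\|_{s+2\ell,p}<\infty$, and this quantity is comparable to $\|f\|_p$.
\end{theorem}

\begin{proof}
By \eqref{add} and \eqref{FK},
$$K_\m(y,\partial)h(z,u)^{-\sigma}=(\sigma)_\m\,h(z,u)^{-\sigma}K_\m(y,u^z).$$
Summing, and using \eqref{add} with $y=-z$, we get
$$Dh(z,u)^{-\sigma}=h(z,u)^{-\sigma}h(-z,u^z)^\ell=h(z,u)^{-\sigma-\ell}.$$
Likewise $\widetilde Dh(u,z)^{-\sigma}=h(u,z)^{-\sigma-\ell}$. The operator $D$ commutes with multiplication by antiholomorphic functions, and $\widetilde D$ with multiplication by holomorphic ones. Hence $\mathcal{D}_{s,\ell}\Ps=\mathcal{P}_{s+2\ell}$ on $\mathcal{B}(S)$, and Theorem \ref{positive} applies to $s+2\ell$.
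\end{proof}

\subsection{Generalized spherical functions}
Let $\Delta$ be the determinant of the Jordan algebra $V_2(e)$, composed with the Peirce projection. Thus $\Delta(e)=1$ and $|\Delta|\le1$ on $S$. For an integer $N\ge0$ put $\m+N=(m_1+N,\dots,m_r+N)$. The series below are multiples of Faraut--Kor\'anyi hypergeometric functions, whose boundary behavior in rank two was determined by Engli\v{s} and Zhang \cite{EZ}. Our concern is their dependence on $N$.

\begin{proposition}\label{Phi}
For $s\in\mathbb{C}$, $k\in K$ and diagonal $z$, one has $\Ps(\Delta^N)(kz)=\Phi_{s,N}(z)\Delta(ke)^N$, where
$$\Phi_{s,N}(z)=h(z,z)^\sigma\Delta(z)^N\sum_\m\frac{(\sigma)_\m(\sigma)_{\m+N}}{(n/r)_{\m+N}}K_\m(z,z).$$
In particular $M_p(\Ps(\Delta^N);z)=|\Phi_{s,N}(z)|\,\|\Delta^N\|_p$. If $s\in Z$, then $\Ps(\Delta^N)=0$ for large $N$.
\end{proposition}

\begin{proof}
Since $z\in V_2(e)$, the polynomial $K_\m(\cdot,z)\Delta^N$ belongs to $\mathrm{Pol}_{\m+N}$. Expanding $h(u,z)^{-\sigma}$ and using \eqref{FK}, we obtain the formula for $k=1$.

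In general $\Ps(\Delta^N)(kz)=\Ps(\Delta^N\circ k)(z)$. The maps which are the identity on $V_2(e)$ and a unimodular scalar on $V_1(e)$ belong to $K$ and fix $z$. Averaging over them, we may replace $\Delta^N\circ k$ by its composition with the projection onto $V_2(e)$. That composition has type $(N,\dots,N)$ on the Jordan algebra $V_2(e)$, so it is a multiple of $\Delta^N$. Evaluation at $e$ shows that the factor is $\Delta(ke)^N$.

If $s\in Z$ and $N$ is large, then $(\sigma)_{\m+N}=0$ for every $\m$.
\end{proof}

\begin{lemma}\label{decay}
The following estimates hold with $C$ independent of $N\ge1$ and of the diagonal point $z$.
\begin{itemize}
\item[$(i)$] If $s_1\notin Z$ is real and $\Re(s)\le s_1<s_0$, then
$$|\Phi_{s,N}(z)|\le C\,N^{-(s_0-s_1)/2}\,h(z,z)^{(\Re(s)-s_1)/2}\,\varphi_{s_1}(z).$$
\item[$(ii)$] If $\Re(s)=s_0$, then $|\Phi_{s,N}(z)|\le C\,x_{\min}^N\,\varphi_{s_0}(z)$.
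\end{itemize}
\end{lemma}

\begin{proof}
In $(ii)$ put $s_1=s_0$. In both cases let $\sigma_1=\frac12(\frac nr+s_1)<\frac nr$. Proposition \ref{Phi} with $N=0$ reads $\varphi_{s_1}(z)=h(z,z)^{\sigma_1}\sum A_\m$. By \eqref{dim} and \eqref{stirling},
$$A_\m=\frac{(\sigma_1)_\m^2}{(n/r)_\m}K_\m(z,z)\asymp\chi_\m(z)\prod_j(1+m_j)^{s_1-s_0-1}\prod_{i<j}(1+m_i-m_j)^a .$$
By \eqref{stirling} again, the term of index $\m$ in the series for $\Phi_{s,N}$ has modulus at most
\begin{equation}\label{term}
C\,A_\m\prod_j\Bigl(\frac{1+m_j}{1+m_j+N}\Bigr)^{n/r-\sigma_1}.
\end{equation}
As $\Delta(z)\le x_{\min}$, this proves $(ii)$.

For $(i)$ let $\delta=(s_0-s_1)/2$, so that $0<\delta<n/r-\sigma_1$. Then \eqref{term} is at most $CN^{-\delta}(1+m_r)^\delta A_\m$. Lemma \ref{mono} gives $A_\m\le C(1+m_r)^{-1-2\delta}A_{\m'}$. Summing first over $m_r$, we find $\sum(1+m_r)^\delta A_\m\le C\sum A_\m$, and $(i)$ follows.
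\end{proof}

\subsection{Estimates for non-real $s$}
For real $s$, Lemma \ref{decay} compares $\Phi_{s,N}$ with $\Ps1$. For non-real $s$ the function $\varphi_{\Re(s)}$ is not in the image of $\Ps$, and it may be too large by logarithmic factors. We now remove this defect.

Fix $s\notin\mathbb{R}$ and put $\lambda=\lambda_s$. The Weyl group $W$ acts by signed permutations, so \eqref{lambda} shows that $\lambda$ is {\it regular}: the $w\lambda$, $w\in W$, are distinct. Choose a positive chamber $\mathfrak{a}^+$ on which the coordinates $t_j$ are positive. Let $\alpha_1,\dots,\alpha_r$ be its simple roots and $\rho$ the half sum of the positive roots. Let $\lambda^+$ be the dominant element of $W\Re(\lambda)$, and put
$$\Lambda=\lambda^+-\rho,\qquad U_f(H)=e^{-\Lambda(H)}\,\Ps f(\exp H\cdot0),\qquad f\in C^\infty(S).$$
We denote by $\psi_\mu$ the spherical function with parameter $\mu$. For real $\mu$ with dominant conjugate $\mu^+$, we shall use the standard bound \cite[Ch.~4]{GV}
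\begin{equation}\label{HC}
\psi_\mu(\exp H)\le C(1+|H|)^de^{(\mu^+-\rho)(H)},\qquad H\in\ch .
\end{equation}

For $0\ne X\in\ch$, let $q_X$ be the monic polynomial with {\it simple} roots whose set of roots is $\{(w\lambda-\lambda^+)(X):w\in W\}$. These roots have real part $\le0$. Let $\beta_X(H)$ be the minimum of $\alpha(H)$ over the restricted roots $\alpha$ with $\alpha(X)>0$. The next lemma follows Harish-Chandra's argument (see \cite[Ch.~5]{GV}). Regularity of $\lambda$ is what allows the roots of $q_X$ to be simple.

\begin{lemma}\label{ode}
For each such $X$ there is a constant $C$ with
$$|q_X(\partial_X)U_f(H)|\le C\|f\|_{C^1}(1+|H|)^de^{-\beta_X(H)},\qquad H\in\ch .$$
\end{lemma}

\begin{proof}
Let $\mathfrak{l}$, $K_X$ and $W_X$ be the centralizers of $X$ in $\mathfrak{g}$, $K$ and $W$. Let $\bar{\mathfrak{n}}$ be the sum of the negative root spaces, and $\bar{\mathfrak{n}}_X$ the sum of the $\mathfrak{g}^{-\alpha}$ with $\alpha(X)>0$. In the complex enveloping algebra put $\mathcal{I}=\bar{\mathfrak{n}}_X\mathcal{U}(\mathfrak{g})+\mathcal{U}(\mathfrak{g})\mathfrak{k}$. Then $\mathcal{U}(\mathfrak{g})=\mathcal{U}(\mathfrak{l})+\mathcal{I}$ and $\mathcal{U}(\mathfrak{l})\mathcal{I}\subset\mathcal{I}$.

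For $u\in\mathcal{U}(\mathfrak{g})$, project $u$ to $\mathcal{U}(\mathfrak{a})$ along $\bar{\mathfrak{n}}\,\mathcal{U}(\mathfrak{g})+\mathcal{U}(\mathfrak{g})\mathfrak{k}$, and let $\hat u(\mu)$ be the value of the projection at $\mu-\rho$. By Harish-Chandra's isomorphism, $u\mapsto\hat u$ maps $\mathcal{U}(\mathfrak{g})^K$ onto the $W$-invariant polynomials. It also maps $\mathcal{U}(\mathfrak{l})^{K_X}$ homomorphically onto the $W_X$-invariant polynomials, with kernel contained in $\mathcal{U}(\mathfrak{l})(\mathfrak{k}\cap\mathfrak{l})$.

By Chevalley's theorem, the ideal generated by the $W$-invariant polynomials vanishing at $\lambda$ has codimension $|W|$. Since $\lambda$ is regular, it is the ideal of all polynomials vanishing on $W\lambda$. Let $u=q_X(X-\Lambda(X))\in\mathcal{U}(\mathfrak{l})^{K_X}$. Then $\hat u(\mu)=q_X((\mu-\lambda^+)(X))$ belongs to this ideal. After averaging over $W_X$ we can write
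$$\hat u=\sum\hat u_i\hat D_i,\qquad u_i\in\mathcal{U}(\mathfrak{l})^{K_X},\quad D_i\in\mathcal{U}(\mathfrak{g})^K,\quad\hat D_i(\lambda)=0 .$$
Choose $D_i'\in\mathcal{U}(\mathfrak{l})^{K_X}$ congruent to $D_i$ modulo $\mathcal{I}$. Then $u-\sum u_iD'_i$ lies in the kernel just mentioned, and so $u-\sum u_iD_i\in\mathcal{I}$.

Let $\mathcal{U}(\mathfrak{g})$ act by left-invariant operators on $F(g)=\Ps f(g0)$. This function is annihilated by $\mathfrak{k}$ and by the $D_i$. So $uF$ is a fixed finite sum of terms $Yu'F$, with $u'\in\mathcal{U}(\mathfrak{g})$, $Y\in\mathfrak{g}^{-\alpha}$ and $\alpha(X)>0$. Now
$$(Yu'F)(\exp H)=e^{-\alpha(H)}(u'F_Y)(\exp H),\qquad F_Y(g)=\frac{d}{d\tau}F(\exp(\tau Y)g)\Big|_{\tau=0}.$$
By \eqref{equiv}, $F_Y$ is the Poisson transform of a function bounded by $C\|f\|_{C^1}$. By \eqref{cocycle} we have $P(gg'0,v)=P(g0,v)P(g'0,g^{-1}v)$ for $v\in S$, so $u'$ multiplies the Poisson kernel by a bounded function. Hence $|u'F_Y(g)|\le C\|f\|_{C^1}\varphi_{\Re(s)}(g0)$. Since $(uF)(\exp H)=e^{\Lambda(H)}q_X(\partial_X)U_f(H)$, the lemma follows from \eqref{HC}.
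\end{proof}

For $H\in\ch$ and $R\ge1$, define $H_R\in\ch$ by $\alpha_i(H_R)=\min(\alpha_i(H),R)$. Let $\mathfrak{b}_j$ be the set of $Y\in\mathfrak{a}$ with $0\le\alpha_i(Y)\le j$ for all $i$.

\begin{lemma}\label{propagate}
Let $U=U_f-E$, where $E$ is a linear combination of the functions $e^{w\lambda-\lambda^+}$. Then, with $C$ depending only on $s$ and $\Omega$,
$$|U(H)|\le C\sup_{H_R+\mathfrak{b}_r}|U|+Ce^{-R/2}\|f\|_{C^1},\qquad H\in\ch,\ R\ge1 .$$
\end{lemma}

\begin{proof}
Let $q$ be a polynomial with simple roots of real part $\le0$. The solutions of $q(d/dt)v=0$ are bounded on $[0,\infty)$, and they form a finite-dimensional space on which $\sup_{[0,1]}|v|$ is a norm. By variation of constants, every smooth $v$ therefore satisfies
\begin{equation}\label{vc}
\sup_{[0,\infty)}|v|\le C\sup_{[0,1]}|v|+C\int_0^\infty|q(d/dt)v|\,dt .
\end{equation}

The path $\theta\mapsto H_\theta$, $\theta\ge R$, joins $H_R$ to $H$ by at most $r$ segments. On a segment $\theta_0\le\theta\le\theta_1$ its velocity $X$ satisfies $\alpha_i(X)\in\{0,1\}$, and $\alpha_i(H_{\theta_0})=\theta_0$ whenever $\alpha_i(X)=1$. Only finitely many $X$ occur. For $Y\in\mathfrak{b}_j$, $j<r$, and $t\ge0$, the point $H'=H_{\theta_0}+Y+tX$ satisfies
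$$\beta_X(H')\ge\theta_0+t,\qquad|H'|\le C(\theta_0+t).$$
Apply \eqref{vc} to $v(t)=U(H')$ and $q=q_X$. Since $q_X(\partial_X)E=0$, Lemma \ref{ode} gives
$$\sup_{H_{\theta_1}+\mathfrak{b}_j}|U|\le C\sup_{H_{\theta_0}+\mathfrak{b}_{j+1}}|U|+Ce^{-R/2}\|f\|_{C^1}.$$
Now iterate, starting from the last segment with $j=0$.
\end{proof}

\begin{proposition}\label{compare}
Let $s\notin Z$ and $\Re(s)<s_0$. There are a $K$-finite function $f_0$ on $S$ and constants $C,\delta>0$ such that
$$|\Phi_{s,N}(z)|\le CN^{-\delta}M_1(\Ps f_0;z),\qquad N\ge1,\ z\in\exp(\ch)\cdot0 .$$
\end{proposition}

\begin{proof}
For real $s$, take $f_0=1$ and $s_1=s$ in Lemma \ref{decay}. For $s\notin\mathbb{R}$ and $z=\exp H\cdot0$, we shall prove
\begin{equation}\label{two}
|\Phi_{s,N}(z)|\le CN^{-\delta}e^{\Lambda(H)},\qquad e^{\Lambda(H)}\le CM_1(\Ps f_0;z).
\end{equation}

{\it The first inequality.} Let $s_1=\Re(s)+\varepsilon$, with $\varepsilon>0$ so small that $s_1<s_0$ and $s_1\notin Z$. Lemma \ref{decay} and \eqref{HC} give
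$$|U_{\Delta^N}(H)|\le C_\varepsilon N^{-(s_0-s_1)/2}e^{C_1\varepsilon|H|},$$
with $C_1$ independent of $\varepsilon$. Apply Lemma \ref{propagate} with $E=0$ and $R=1+4\log N$. We have $\|\Delta^N\|_{C^1}\le CN$, and the points of $H_R+\mathfrak{b}_r$ have norm at most $C_2(1+\log N)$. Thus
$$\sup_{\ch}|U_{\Delta^N}|\le C_\varepsilon N^{-(s_0-s_1)/2+C_1C_2\varepsilon}+CN^{-1},$$
and it suffices to take $\varepsilon$ small.

{\it The main term of $\varphi_s$.} Let $W'=\{w\in W:\Re(w\lambda)=\lambda^+\}$ and $\beta(H)=\min_i\alpha_i(H)$. By the Gindikin--Karpelevich formula, Harish-Chandra's function $\mathbf{c}(\mu)$ is holomorphic and non-zero at each $w\lambda$, $w\in W'$, because these points are regular with dominant real part. Put
$$E=\sum_{w\in W'}\mathbf{c}(w\lambda)\,e^{w\lambda-\lambda^+}.$$
We claim that
\begin{equation}\label{mainterm}
U_1(H)-E(H)\to0\quad\text{uniformly as }\beta(H)\to\infty .
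\end{equation}

Fix a regular $\mu_0\in\mathfrak{a}^*$ and let $\mu=\lambda+\zeta\mu_0$. For small $\varepsilon>0$, the points with $|\zeta|=\varepsilon$ avoid the singular hyperplanes of the Harish-Chandra expansion. For these points and $\beta(H)\ge1$, that expansion gives
$$\psi_\mu(\exp H)=\sum_{w\in W}\mathbf{c}(w\mu)e^{(w\mu-\rho)(H)}\bigl(1+O(e^{-\beta(H)})\bigr),$$
uniformly in $\zeta$; see \cite[\S1]{NPP}. If $w\notin W'$, then $\lambda^+-\Re(w\lambda)$ is a non-zero combination of simple roots with non-negative coefficients. Hence there are $C_3,\kappa>0$, independent of $\varepsilon$, such that
$$\Bigl|\psi_\mu(\exp H)-\sum_{w\in W'}\mathbf{c}(w\mu)e^{(w\mu-\rho)(H)}\Bigr|\le C_\varepsilon\,e^{\Lambda(H)+C_3\varepsilon|H|-\kappa\beta(H)} .$$
The expression on the left is the modulus of a function holomorphic in $|\zeta|\le\varepsilon$, so the bound also holds at $\zeta=0$. If $\beta(H)\ge R$, then the points $H'\in H_R+\mathfrak{b}_r$ satisfy $\beta(H')\ge R$ and $|H'|\le CR$. For small $\varepsilon$ we thus have $|U_1-E|\le Ce^{-\kappa R/2}$ at these points, and Lemma \ref{propagate} yields \eqref{mainterm}.

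{\it The second inequality.} The functions $e^{w\lambda-\lambda^+}$, $w\in W'$, are distinct unitary characters of $\mathfrak{a}$. Choose $|W'|$ points $Y_j\in\mathfrak{a}$ such that the matrix $(e^{(w\lambda-\lambda^+)(Y_j)})$ is invertible. Then $\sum_j|E(H+Y_j)|$ has a positive lower bound on all of $\mathfrak{a}$. Translate the $Y_j$ by a common vector deep in $\mathfrak{a}^+$. By \eqref{mainterm}, $\sum_j|U_1(H+Y_j)|$ then has a positive lower bound on $\ch$. By \eqref{equiv}, $U_1(H+Y_j)=U_{f_j}(H)$ for some $f_j\in C^\infty(S)$.

Lemma \ref{propagate} with $E=0$ and $R=1$ shows that $\sup_{\ch}|U_f|\le C\|f\|_{C^1}$ for all smooth $f$. We may therefore replace the $f_j$ by nearby $K$-finite functions and still have
$$e^{\Lambda(H)}\le C\sum_j|\Ps f_j(z)| .$$
Let $\mathcal{V}$ be a finite-dimensional $K$-invariant space containing the $f_j$. For $f\in\mathcal{V}$, the function $k\mapsto\Ps f(kz)$ is a matrix coefficient of $\mathcal{V}$. All norms on the space of these coefficients are equivalent, so $|\Ps f_j(z)|\le CM_1(\Ps f_j;z)$. Let $f_0$ be the reproducing kernel of $\mathcal{V}\subset L^2(S)$ at $e$. Its $K$-translates span $\mathcal{V}$, whence $M_1(\Ps f_j;z)\le CM_1(\Ps f_0;z)$. This completes the proof of \eqref{two}.
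\end{proof}

\subsection{The exact range of parameters}

\begin{theorem}\label{failure}
Let $1\le p\le\infty$.
\begin{itemize}
\item[$(i)$] Let $\Re(s)<s_0$ and $s\notin Z$. There are a $K$-finite function $f_0$ and a distribution $f$ on $S$ such that $\Ps f\notin\Ps(\Lp)$ and
$$M_p(\Ps f;z)\le M_p(\Ps f_0;z)\qquad\text{for all }z\in\Omega .$$
\item[$(ii)$] Let $\Re(s)=s_0$, $s\ne s_0$ and $p\in\{1,\infty\}$. There is a distribution $f$ on $S$ such that $\Ps f\notin\Ps(\Lp)$ and
$$M_p(\Ps f;z)\le\sup\{M_p(\Ps\phi;z):\phi\in\Lp,\ \|\phi\|_p\le1\}\qquad\text{for all }z\in\Omega .$$
\end{itemize}
\end{theorem}

\begin{proof}
In $(i)$ take $f_0$ from Proposition \ref{compare}. In both cases let $\Theta(z)$ be the right hand side of the asserted inequality. We first show that
$$\varepsilon_N=\sup\{|\Phi_{s,N}(z)|/\Theta(z):z\in\exp(\ch)\cdot0\}\longrightarrow0 .$$
In $(i)$ this follows from Proposition \ref{compare}, since $M_1\le M_p$.

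In $(ii)$ we have $\Theta=\varphi_{s_0}$, the $L^1$-norm of the kernel. Proposition \ref{upper} for $p=2$, together with Proposition \ref{Phi}, gives $|\Phi_{s,N}(z)|\le Ch(z,z)^{(b+1)/2}$ uniformly in $N$. On the other hand, \eqref{equiv}, \eqref{Pi1}, \eqref{series} and Lemma \ref{mono} give
$$\frac{\varphi_{s_0}(z)}{h(z,z)^{(b+1)/2}}=\int_S|h(u,-z)|^{-(b+1)}du\ge\Pi^t_{s_0}1,\qquad\text{where }\tanh t=x_{\min}.$$
By Theorem \ref{fatou}$(iii)$, this tends to infinity as $x_{\min}\to1$. So $|\Phi_{s,N}|/\varphi_{s_0}$ is small, uniformly in $N$, when $x_{\min}$ is close to $1$. When $x_{\min}$ stays away from $1$, it tends to $0$ uniformly as $N\to\infty$, by Lemma \ref{decay}$(ii)$. Hence $\varepsilon_N\to0$.

Now choose $1\le N_1<N_2<\cdots$ with $j\,\varepsilon_{N_j}\le2^{-j}$, and put
$$f=\sum_{j\ge1}j\,\frac{\Delta^{N_j}}{\|\Delta^{N_j}\|_p}.$$
The $j$-th term has frequency $rN_j$ under the circle action $u\mapsto e^{i\theta}u$. So the series is the third derivative, along this action, of a series converging absolutely in $L^p(S)$, and it defines a distribution. The Fourier projections of the circle action are contractions of $\Lp$, while the $j$-th term has norm $j$. Thus $f\notin\Lp$, and $\Ps f\notin\Ps(\Lp)$ because $\Ps$ is injective on $\mathcal{B}(S)$. Finally, Proposition \ref{Phi} gives $M_p(\Ps f;z)\le\sum j\,\varepsilon_{N_j}\Theta(z)\le\Theta(z)$ on $\exp(\ch)\cdot0$. Both sides are $K$-invariant, so the inequality holds on $\Omega$.
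\end{proof}

By a {\it weight} we mean any $K$-invariant function $\omega:\Omega\to[0,\infty)$. We put
$$\mathcal{E}^p_{s,\omega}(\Omega)=\{F\in\mathcal{E}_s(\Omega):\sup_{z\in\Omega}\omega(z)M_p(F;z)<\infty\}.$$
The spaces of Theorem \ref{positive} are of this form, with $\omega$ supported on the $K$-orbits of the points $xe$.

\begin{theorem}\label{main}
Let $\Omega$ be an irreducible bounded symmetric domain, $s\in\mathbb{C}$ and $1\le p\le\infty$.
\begin{itemize}
\item[$(i)$] One has $\Ps(\Lp)=\mathcal{E}^p_s(\Omega)$ if and only if either $\Re(s)>\frac a2(r-1)$, or $\Re(s)=\frac a2(r-1)$, $s\notin\mathbb{R}$ and $1<p<\infty$.
\item[$(ii)$] There is a weight $\omega$ such that $\Ps$ is a bijection of $\Lp$ onto $\mathcal{E}^p_{s,\omega}(\Omega)$ if and only if one of the conditions in $(i)$ holds or $s=\frac a2(r-1)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both statements the conditions are sufficient by Theorem \ref{positive}.

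Suppose that $\Ps$ is a bijection of $\Lp$ onto $\mathcal{E}^p_{s,\omega}(\Omega)$. Then $s\notin Z$, by Proposition \ref{Phi}. By the uniform boundedness principle, $\omega(z)M_p(\Ps\phi;z)\le C\|\phi\|_p$ for all $z\in\Omega$ and $\phi\in\Lp$. If none of (a), (b), (c) holds, then Theorem \ref{failure} applies. It provides an element of $\mathcal{E}^p_{s,\omega}(\Omega)$ outside $\Ps(\Lp)$, a contradiction. This proves $(ii)$.

Suppose now that $\Ps(\Lp)=\mathcal{E}^p_s(\Omega)$. If $s\notin\mathbb{R}$, then $\Ps$ is injective by Theorem \ref{sobolev}, and $(ii)$ shows that (a) or (b) holds. If $s$ is real and $s\le s_0$, then $2\sigma'\ge b+1$. By \eqref{Pi1}, Jensen's inequality and Theorem \ref{fatou}$(iii)$,
$$\Pi_s^t1\ge(\Pi^t_{s_0}1)^{2\sigma'/(b+1)}\longrightarrow\infty .$$
So $\Ps1\notin\mathcal{E}^p_s(\Omega)$, and this case cannot occur. This proves $(i)$.
\end{proof}

\end{document}
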